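\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Bre}{\operatorname{Br}_{\mathrm{emb}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Coisotropic branes and exceptional Hodge classes}
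\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lagrangian and coisotropic branes do not account for all the charges predicted by mirror symmetry. For a simple abelian variety of even dimension, they do so on every mirror symplectic torus if and only if the Hodge ring is generated by divisors. On explicit $8$-tori, and on products of two quartic surfaces, the missing charges are mirror to algebraic cycles. We also prove an adjunction inequality for coisotropic submanifolds of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a projective manifold $X$ the Chern character of a coherent sheaf is a Hodge class, that is, a rational class in $\bigoplus_p H^{p,p}(X)$. Mirror symmetry attaches to certain $X$ a symplectic manifold $(M,\omega)$ and an isomorphism of rational cohomology groups. Hodge classes therefore have counterparts on $M$, and one would like to know which geometric objects carry them.

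Lagrangian submanifolds only give classes of middle degree. Kapustin and Orlov \cite{KO} observed that these are too few when $X$ is a power of an elliptic curve with complex multiplication. They introduced coisotropic branes, whose inclusion, in their words, ``seems to resolve the problem''. Gualtieri \cite{Gu} recognized these objects as the generalized complex submanifolds of $(M,\omega)$. Zambon \cite{Za} showed that a brane in any generalized complex manifold reduces to a space-filling brane on its leaf space, when that space is smooth. In the symplectic case the reduced space is holomorphic symplectic, and this forces the charge of the brane to be a Hodge class (Lemma \ref{charge}).\\

In this paper we study the converse: \emph{if $M$ has a projective mirror, do the charges of branes span the Hodge classes?} A positive answer, at least for the mirrors of algebraic classes, is necessary if the Fukaya category enlarged by coisotropic branes is to be equivalent to $D^b(X)$ as proposed in \cite{KO}. We show that the answer is negative. Branes are allowed to be non-linear and immersed, and nothing is assumed about their characteristic foliations.

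The main result is Thm.~\ref{main}. For an abelian variety $A$ of even dimension, \emph{the charges of branes span the Hodge classes on every symplectic torus mirror to $A$ if and only if the Hodge ring of $A$ is generated by divisors}. We prove this under a hypothesis on the factors of CM type, which holds for every simple $A$ and for every $A$ without such factors. Given an exceptional Hodge class, i.e.\ one outside the ring generated by divisors, we construct a mirror which has a Hodge class of non-zero rank but no space-filling brane.

The failure already occurs for standard mirror pairs without $B$-field, and for classes known to be algebraic. In Thm.~\ref{weil} we exhibit flat symplectic $8$-tori on which embedded branes span exactly $5$ of the $7$ dimensions of Hodge classes. The missing classes are mirror to Weil classes, and on products the deficit is arbitrarily large. Here we use an adjunction inequality for coisotropic submanifolds (Prop.~\ref{adj}). Dimension $8$ is the lowest possible for tori. In Thm.~\ref{k3} we give a simply connected example, in which the missing class is mirror to the diagonal of the square of a K3 surface. In both examples, no category built from the branes by shifts and cones, with the expected Euler form, is equivalent to the derived category of the mirror (Cor.~\ref{cat}).\\

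The description of mirror symmetry for tori by spinors is due to Golyshev, Lunts and Orlov \cite{GLO}. Linear branes on tori are treated in \cite{KO,vE,Qi}, and a category invariant under T-duality is attached to generalized complex tori in \cite{ACHRW}. Our computation of Hodge classes in Section \ref{secweil} is that of Weil \cite{We}. Rational planes spanned by two conjugate pure spinors, which appear there, are central to Markman's work \cite{Ma2}. Following a proposal of Kontsevich, Weil classes were studied tropically in \cite{Zh}; this corresponds to a different mirror, on which they have middle degree. We do not consider singular branes, and the case of abelian varieties of odd dimension $\geq 5$ remains open.\\

\textbf{Plan of the paper:} Section \ref{review} recalls branes, their charges and mirror symmetry for tori. Section \ref{tori} proves the main theorem. Section \ref{codim} proves the adjunction inequality. The explicit examples are in Sections \ref{secweil} and \ref{seck3}, and Section \ref{seccat} draws the consequence for categories.

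\section{Review of branes and their charges}\label{review}

\subsection{Branes}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, oriented by $\omega^n$. Let $B$ be a closed real 2-form and $\sigma:=B+i\omega$. The bundle $TM\oplus T^*M$ acts on forms by $(v+\xi)\cdot\varphi=i_v\varphi+\xi\wedge\varphi$. The annihilator of $e^{-\sigma}$ is the graph of $\sigma$, and it is an eigenbundle of a generalized complex structure $\cJ_\sigma$.

\begin{defi}\label{brane}
A \emph{brane} in $(M,\sigma)$ consists of a closed connected oriented manifold $C$, an immersion $f\colon C\to M$, and a closed real 2-form $F$ on $C$ with rational cohomology class, such that $\cJ_\sigma$ preserves
\begin{equation}\label{L}
L=\{v+\xi\in TC\oplus f^*T^*M:\ \xi|_{TC}=-i_vF\}.
\end{equation}
The brane is \emph{embedded} if $f$ is an embedding, and \emph{space-filling} if $\dim C=2n$. Its \emph{charge} is $f_*e^{[F]}\in H^*(M,\QQ)$, where $f_*$ is the Gysin map.
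\end{defi}

In \cite{KO} the form $F$ is the curvature of a line bundle. Allowing rational classes takes in projectively flat bundles of any rank.

By \cite[Ex.~7.8]{Gu} the condition on $L$ means the following: $C$ is coisotropic, $F+f^*B$ vanishes upon contraction with the characteristic distribution $\cF=\ker f^*\omega$, and $\omega^{-1}(F+B)$ is a complex structure on $TC/\cF$. Then $F+f^*\sigma$ descends to a holomorphic symplectic form on each local leaf space (\cite[\S4]{KO}; see also \cite[Thm.~7.4, Ex.~7.8]{Za}). If $2k$ is the complex dimension of this space, then
\begin{equation}\label{nil}
\operatorname{codim}C=n-2k,\qquad (F+f^*\sigma)^{k+1}=0 .
\end{equation}

\begin{defi}\label{hodge}
A class $q\in H^*(M,\QQ)$ is a \emph{Hodge class} of $(M,\sigma)$ if $e^{[\sigma]}q$ has no components of degree $>n$. Its \emph{rank} $\rk q$ is its component of degree $0$. We write $\Hdg(M)$ for the space of Hodge classes, $\Br(M)$ for the rational span of the charges of all branes, and $\Bre(M)$ for that of embedded branes.
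\end{defi}

\begin{lemma}\label{charge}
\begin{itemize}
\item[a)] The charge of a brane is a Hodge class. It vanishes in degrees below $\operatorname{codim}C$, and in that degree it equals $[C]:=f_*1$.
\item[b)] Let $M$ be a torus or simply connected. Then the charge of a space-filling brane is a non-zero multiple of $e^{F_0}$, where $F_0\in H^2(M,\QQ)$ satisfies $(F_0+[\sigma])^{n/2+1}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $e^{[\sigma]}f_*e^{[F]}=f_*e^{[F+f^*\sigma]}$, and $f_*$ raises degrees by $n-2k$. So a) follows from \eqref{nil}. In b) the map $f$ is a finite covering, and under either assumption $f^*$ is an isomorphism in rational cohomology. Define $F_0$ by $f^*F_0=[F]$ and use \eqref{nil} again.
\end{proof}

\subsection{Mirror symmetry for tori}
We refer to \cite{Ch,Gu} for spinors and to \cite{GLO} for mirror symmetry. Let $T=\Lambda_\RR/\Lambda$ be a torus of dimension $2n$. The even unimodular lattice $\Gamma_T:=\Lambda\oplus\Lambda^*$ acts on constant forms as above, and this makes $H^*(T,\QQ)$ the irreducible module over its rational Clifford algebra. The Mukai pairing is $(\varphi,\psi)=\int_T\varphi^t\wedge\psi$, where $t$ reverses the order of factors. It satisfies $(\gamma\cdot\varphi,\psi)=\pm(\varphi,\gamma\cdot\psi)$ for $\gamma\in\Gamma_T$.

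A non-zero class is a \emph{pure spinor} if its annihilator is maximal isotropic. Equivalently it has the form $\beta\wedge e^b$, with $\beta$ a decomposable form and $b$ a 2-form. The action of a vector takes a pure spinor to a pure spinor or to zero. Two pure spinors pair non-trivially if and only if their annihilators are transverse.

A constant generalized complex structure $\cJ$ acts on $H^*(T,\CC)$ through the spin representation, with eigenvalues $ik$, $|k|\leq n$. Let $\rho$ be the pure spinor of one of the two eigenspaces of $\cJ$ in $\Gamma_T\otimes\CC$. The classes obtained from $\rho$ by the action of at most $n$ vectors span the sum of the eigenspaces with $k\geq0$, or of those with $k\leq 0$. Since conjugation reverses $k$, a real class lies in this span if and only if it is killed by $\cJ$.

For $\rho=e^{-\sigma}$ with $\sigma$ constant, the span is $e^{-\sigma}H^{\leq n}(T,\CC)$. So the rational kernel of $\cJ_\sigma$ is $\Hdg(T)$. For an abelian variety $A$ of dimension $n$, with $\rho=\Omega_A$ a holomorphic volume form, the span is $\bigoplus_{p\geq q}H^{p,q}$. So the rational kernel is the usual ring $\Hdg(A)$ of Hodge classes.

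\begin{defi}
A torus $T$ with constant $\sigma=B+i\omega$ is a \emph{mirror} of $A$ if there is an isometry $\Gamma_A\to\Gamma_T$ taking the annihilator of $\Omega_A$ to the graph of $\sigma$.
\end{defi}

The isometry induces an isomorphism of Clifford modules
$$\mu\colon H^*(A,\QQ)\to H^*(T,\QQ),$$
unique up to a factor. It takes pure spinors to pure spinors and $\Hdg(A)$ onto $\Hdg(T)$.

\section{The case of symplectic tori}\label{tori}

In this section $A$ is a complex abelian variety of dimension $n$, and $D(A)\subset\Hdg(A)$ is the subalgebra generated by $\NS(A)_\QQ$.

\subsection{Branes and divisors}

\begin{lemma}\label{linear}
Let $T$ be a mirror of $A$. Then $\mu(D(A))\subset\Bre(T)$, and the charge of every space-filling brane lies in $\mu(D(A))$.
\end{lemma}
\begin{proof}
We first check that $D(A)$ is the span of the Hodge classes which are pure spinors. It is spanned by the pure spinors $e^b$ with $b\in\NS(A)_\QQ$. Conversely let $\beta\wedge e^b$ be a Hodge class, with $\beta$ decomposable and $\beta,b$ rational. Then $\beta$ and $\beta\wedge b$ are invariant under multiplication by unit complex numbers on $H_1(A,\RR)$. So $\ker\beta$ defines an abelian subvariety $A'$, and $b|_{A'}$ has type $(1,1)$. The form $\beta$ is a multiple of the top power of an ample class of $A/A'$. The class $\beta\wedge e^b$ depends on $b$ only through $b|_{A'}$, so by Poincar\'e reducibility we can take $b\in\NS(A)_\QQ$. Hence $\beta\wedge e^b\in D(A)$.

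The second claim now follows from Lemma \ref{charge}. For the first, let $\varphi=\beta\wedge e^F$ be a pure Hodge class on $T$, and $C$ the subtorus tangent to $\ker\beta$. The annihilator of $\varphi$ is the space \eqref{L} for $(C,F|_C)$. It is preserved by $\cJ_\sigma$ because $\cJ_\sigma$ kills $\varphi$. So $(C,F|_C)$ is an embedded brane, and its charge is a non-zero multiple of $\varphi$.
\end{proof}

\begin{lemma}\label{choose}
Let $w\in H^*(A,\QQ)$ be a pure spinor with $(w,\Omega_A)\neq0$. Then $A$ has a mirror for which $\rk\circ\,\mu$ is a non-zero multiple of $(w,\cdot)$.
\end{lemma}
\begin{proof}
The annihilator $W$ of $w$ in $\Gamma_A$ is a primitive isotropic sublattice of rank $2n$. Since $\Gamma_A$ is even and unimodular, $W$ has an isotropic complement $\Lambda$, and $W=\Lambda^*$. Thus $\Gamma_A=\Gamma_T$ for $T:=\Lambda_\RR/\Lambda$. The annihilator of $\Omega_A$ is transverse to $W_\CC$, so it is the graph of a constant complex 2-form $\sigma$ on $T$. It is also transverse to its conjugate, so $\operatorname{Im}\sigma$ is symplectic. Finally, both $\rk\circ\,\mu$ and $(w,\cdot)$ vanish on the hyperplane $W\cdot H^*(A,\QQ)=\mu^{-1}(H^{>0}(T,\QQ))$.
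\end{proof}

So we look for a pure spinor which is orthogonal to $D(A)$, but neither to $\Hdg(A)$ nor to $\Omega_A$. We will obtain it from a decomposition of $H_1(A,\CC)$ for which $D(A)$ has even degree in every summand.

\subsection{Involutions fixing the divisors}
Let $V:=H_1(A,\QQ)$, with complex structure $I$ on $V_\RR$, and fix a polarization $\theta$. The Hodge group $G$ is the smallest algebraic subgroup of $GL(V)$ over $\QQ$ whose real points contain the circle $\{e^{tI}\}$. It is connected and reductive, its invariants in $H^*(A,\QQ)$ are $\Hdg(A)$, and its commutant in $\End(V)$ is $\End(A)_\QQ$ \cite[Ch.~17]{BL}. Let $G'\supset G$ be the centralizer of $\End(A)_\QQ$ in $Sp(V,\theta)$. By \cite[Thm.~3.2]{Mi} the invariants of the algebraic group $G'$ in $H^*(A,\QQ)$ are exactly $D(A)$.

Consider the following hypothesis, which holds whenever $A$ is simple:
\begin{itemize}
\item[$(*)$] either $A$ has no simple isogeny factor of CM type, or some such factor occurs with odd multiplicity.
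\end{itemize}

\begin{prop}\label{invol}
Assume $(*)$ and $\Hdg(A)\neq D(A)$. Then there is $x\in\End(V)$, diagonalizable over $\CC$ with eigenspaces $V(\tau)$, with the following properties. Let $s_\tau$ be $-1$ on $V(\tau)$ and $+1$ on the other eigenspaces.
\begin{itemize}
\item[a)] Distinct eigenspaces are orthogonal for every class in $\NS(A)$.
\item[b)] Some Hodge class is not fixed by all the $s_\tau$.
\item[c)] $\Omega_A$ is not fixed by all the $s_\tau$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1} We describe $G'$ over $\CC$. Decompose $V_\CC$ into isotypic components $V_j\otimes E_j$ for $G$, with $V_j$ irreducible. The commutant of $\End(A)\otimes\CC$ is $\prod_j\End(V_j)$, and $\theta$ pairs each component with its dual. So $V_\CC$ is a $\theta$-orthogonal sum of \emph{blocks} of two kinds:
\begin{itemize}
\item $V_j\otimes E_j$ with $V_j$ self-dual, on which $G'_\CC$ acts as $Sp(V_j)$ or $O(V_j)$;
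\item $(V_j\otimes E_j)\oplus(V_j\otimes E_j)^*$, on which it acts as $GL(V_j)$.
\end{itemize}
The group $G'_\CC$ is the product of these groups. We call a block \emph{small} if its group is $Sp(V_j)$ with $\dim V_j=2$, and \emph{large} otherwise. For a large block let $N_j$ be $Sp(V_j)$, $O(V_j)$ or $\{g\in GL(V_j):\det g=\pm1\}$ respectively.

The Galois orbits of blocks correspond to the isotypic isogeny factors $A_0^r$ of $A$, with $A_0$ simple. We have $\dim V_j=1$ if and only if $A_0$ is of CM type. In that case the block is of the second kind and $\dim E_j=r$.

Among the $\theta$-self-adjoint endomorphisms commuting with $\End(A)$, those with the maximal number of distinct eigenvalues form a non-empty Zariski open set. Let $x$ be a rational point of it. Then $x$ is diagonalizable, and each eigenspace lies in a single block. The corresponding eigenspace in $V_j$ is a non-degenerate plane in the case of $Sp(V_j)$, a non-isotropic line in the case of $O(V_j)$, and a line in the case of $GL(V_j)$. In particular $s_\tau\in G'_\CC$.

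If $V(\tau)$ lies in a large block $j$, the conjugates of $s_\tau$ under the identity component $G'^0_\CC$ generate $N_j$. Indeed $O(V_j)$ is generated by reflections, and a non-central normal subgroup of $Sp(V_j)$ or $GL(V_j)$ contains the derived group; the case $\dim V_j=1$ is clear.

Every class in $\NS(A)$ has the form $\theta(a\,\cdot,\cdot)$ with $a\in\End(A)_\QQ$. So a) holds for $x$ and for all its conjugates under $G'(\QQ)$.

\textbf{Step 2} We claim that for some large block $j$ the group $N_j$ does not fix all Hodge classes. Suppose the contrary.

For a small block, the Lie algebra of $G_\CC$ maps onto $\mathfrak{sl}(V_j)$, and it does so through one of its simple ideals. Different small blocks give different ideals, for otherwise their $V_j$ would be isomorphic $G$-modules. So the derived group of $G_\CC$ maps onto the product of the groups of the small blocks. Its image in each large block lies in $N_j$. Hence all Hodge classes are fixed by the groups of the small blocks too. They are therefore fixed by the kernel of the homomorphism
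$$\det\colon G'_\CC\to(\CC^*)^l$$
given by the determinants on the $l$ blocks of the second kind.

It follows that $\Hdg(A)\otimes\CC$ is spanned by vectors on which $G'_\CC$ acts through characters $\chi=\prod_j\det_j^{k_j}$ that are trivial on $G$. Since $\Hdg(A)\neq D(A)$, some non-trivial $\chi$ occurs. Looking at the action of the scalars in $GL(V_j)$ we see that $|k_j|\leq\dim E_j$. Divide $(k_j)$ by a power of $2$ to obtain integers $(k'_j)$, one of which is odd. The character $\chi'=\prod_j\det_j^{k'_j}$ is still trivial on $G$, because $G$ is connected.

The character $\chi'$ occurs in $H^*(A,\CC)$: take the product over $j$ of the top exterior powers of $|k'_j|$ copies of $V_j$ or of $V_j^*$, according to the sign of $k'_j$. This vector lies in $\Hdg(A)\otimes\CC$, and it is not fixed by $N_j$ when $k'_j$ is odd. This is a contradiction.

\textbf{Step 3} We claim that for some large block $j'$ the group $N_{j'}$ does not fix $\Omega_A$.

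If a simple factor of CM type has odd multiplicity $r$, let $j'$ be one of its blocks. On this block $I$ has the eigenvalues $\pm i$, each $r$ times. So $-1\in N_{j'}$ multiplies $\Omega_A$ by $(-1)^r=-1$.

Otherwise $A$ has no factor of CM type, by $(*)$, and the block $j$ of Step 2 has $\dim V_j\geq2$. There is a Galois conjugate block $j'$ such that $I$ is not a scalar on $V_{j'}$. Indeed, if there were none, the circle $\{e^{tI}\}$ would act on the corresponding factor $A_0^r$ through the centre of $\End(A_0^r)_\RR$. By minimality $G$ would then act through a commutative group, contradicting $\dim V_j\geq 2$. Now a group fixing $\Omega_A$ preserves its kernel, the $(-i)$-eigenspace of $I$. Since $N_{j'}$ is irreducible on $V_{j'}$, it does not fix $\Omega_A$.

\textbf{Step 4} Choose eigenspaces $V(\tau)$ and $V(\tau')$ in the blocks $j$ and $j'$. Consider the conditions on $g\in G'^0_\CC$ that $gs_\tau g^{-1}$ move some Hodge class and that $gs_{\tau'}g^{-1}$ move $\Omega_A$. By the previous steps each defines a non-empty Zariski open set. The rational points of a connected linear algebraic group over $\QQ$ are Zariski dense \cite[Cor.~18.3]{Bo}, so some $g\in G'^0(\QQ)$ satisfies both. Replace $x$ by $gxg^{-1}$.
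\end{proof}

\subsection{The main theorem}

\begin{thm}[Branes and exceptional classes]\label{main}
Let $A$ be an abelian variety of even dimension satisfying $(*)$. The following are equivalent:
\begin{itemize}
\item[a)] the Hodge ring of $A$ is generated by divisors;
\item[b)] $\Bre(T)=\Hdg(T)$ for every mirror $T$ of $A$;
\item[c)] $\Br(T)=\Hdg(T)$ for every mirror $T$ of $A$.
\end{itemize}
If they fail, then $A$ has a mirror with a Hodge class of non-zero rank and no space-filling brane.
\end{thm}

\begin{proof}
By Lemmas \ref{linear} and \ref{charge}, a) implies b) and b) implies c). Assume that a) fails. Take $x$ as in Prop.~\ref{invol}, and a Hodge class $c$ which is moved by some $s_\tau$. Let $e$ be the number of eigenvalues of $x$. We have $e\geq2$, because $-1$ fixes all Hodge classes.

\textbf{Step 1} We construct a family of pure spinors. The cohomology splits as
$$H^*(A,\CC)=\bigotimes_\tau\textstyle\bigwedge V(\tau)^*=\displaystyle\bigoplus_{p\in(\ZZ/2)^e}H_p,$$
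where $p_\tau$ is the parity of the degree in $V(\tau)^*$. The involution $s_\tau$ acts on $H_p$ by $(-1)^{p_\tau}$. By Prop.~\ref{invol} a) we have $D(A)\subset H_0$, and each $V(\tau)$ is symplectic for $\theta$, hence of even dimension. So the $H_p$ are mutually orthogonal and non-degenerate for the Mukai pairing.

Let $\alpha\in V^*$, let $b$ be a 2-form with $b(x\,\cdot,\cdot)=b(\cdot,x\,\cdot)$, and let $\gamma_1,\dots,\gamma_{e-2}\in V\oplus V^*$. Put
$$w_0:=\alpha\wedge x^*\alpha\wedge\dots\wedge(x^*)^{e-1}\alpha\wedge e^b,\qquad w:=\gamma_1\cdots\gamma_{e-2}\cdot w_0 .$$
The parameters $(\alpha,b,\gamma)$ range over a rational vector space. The class $w$ is a polynomial function of them with rational coefficients, and its values are pure spinors or zero.

Over $\CC$ we have $\alpha=\sum\alpha_\tau$ and $b=\sum b_\tau$, with arbitrary $\alpha_\tau\in V(\tau)^*$ and $b_\tau\in\bigwedge^2V(\tau)^*$. Up to a non-zero Vandermonde factor,
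$$w_0=\bigwedge_\tau\,(\alpha_\tau\wedge e^{b_\tau}).$$
So the complex values of $w_0$ lie in $H_{(1,\dots,1)}$ and span it. Each component of each $\gamma_i$ changes one parity. Hence $w$ has no component in $H_0$, and
\begin{equation}\label{orth}
(w,D(A))=0 .
\end{equation}

\textbf{Step 2} The span of the complex values of $w$ contains $H_p$ whenever $p\neq0$ and $\sum p_\tau$ is even. Indeed the number $k$ of indices with $p_\tau=0$ satisfies $k\leq e-2$ and $k\equiv e \pmod 2$. For each of these indices let one of the $\gamma_i$ be a non-isotropic vector in $V(\tau)\oplus V(\tau)^*$. Take the remaining $\gamma_i$ in adjacent equal non-isotropic pairs. Then $\gamma_1\cdots\gamma_{e-2}$ maps $H_{(1,\dots,1)}$ isomorphically onto $H_p$.

Both $c$ and $\Omega_A$ have even degree, the latter because $n$ is even, and neither lies in $H_0$. So $(w,c)$ and $(w,\Omega_A)$ are non-zero polynomials in the parameters. Choose rational parameters at which neither vanishes.

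\textbf{Step 3} Let $T$ be the mirror given by Lemma \ref{choose}. The Hodge class $\mu(c)$ has non-zero rank, while by \eqref{orth} all classes in $\mu(D(A))$ have rank zero. The charge of a space-filling brane would have non-zero rank and lie in $\mu(D(A))$, by Lemmas \ref{charge} and \ref{linear}. So there is no such brane. All other branes have charges of rank zero, hence $\mu(c)\notin\Br(T)$.
\end{proof}

\begin{ex}
Condition a) fails for Mumford's simple fourfold of CM type \cite{Po}, and for very general abelian varieties of Weil type of dimension $\geq4$ \cite{We}. If $A$ is an arbitrary abelian variety with an exceptional Hodge class, then the theorem applies to the product of $A$ with one or two suitable elliptic curves of CM type.
\end{ex}

\begin{remark}\label{low}
The implication from a) to b) needs no hypothesis on $A$. For $n\leq3$ condition a) always holds, by the Lefschetz $(1,1)$ and hard Lefschetz theorems. So on tori of dimension at most $6$ with a projective mirror the charges of branes do span the Hodge classes.
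\end{remark}

\section{The case of codimension two}\label{codim}

The rank detects only space-filling branes. For embedded branes there is a second obstruction, which uses only that they are coisotropic. It rests on the following theorem of Connes (\cite[Ch.~I.5]{Co}; see \cite{Gh} for a more general statement). \emph{Let a closed Riemannian manifold carry a smooth oriented foliation by surfaces with a holonomy invariant transverse measure. If no leaf is a sphere, then the integral of the Gaussian curvature of the leaves is non-positive.}

\begin{prop}[Adjunction inequality]\label{adj}
Let $C$ be a closed oriented embedded coisotropic submanifold of codimension two in a closed symplectic manifold $(M^{2n},\omega)$. If $[C]\in H^2(M,\QQ)$ vanishes on $\pi_2(M)$, then
$$\int_M[C]^2\,[\omega]^{n-2}\geq0 .$$
\end{prop}
\begin{proof}
The form $\omega^{n-2}|_C$ is a holonomy invariant transverse volume form for the characteristic foliation $\cF$. Together with the orientation of $C$ it orients $\cF$. The normal bundle $\nu$ of $C$ is identified with $\cF^*$ by $\omega$. This identification reverses orientation: in Darboux coordinates with $C=\{p_1=p_2=0\}$ we have
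$$dq_1\wedge dp_1\wedge dq_2\wedge dp_2=-dq_1\wedge dq_2\wedge dp_1\wedge dp_2 .$$
Hence $[C]|_C=e(\nu)=-e(\cF)$. On a spherical leaf $[C]$ would take the value $-2$, so there is none.

Choose a metric connection on $\cF$ which is the Levi-Civita connection along the leaves. Its Euler form restricts to $\frac1{2\pi}K\,dA$ on the leaves, where $K$ is their curvature and $dA$ their area form. Only this restriction contributes to the product with $\omega^{n-2}$. So by Connes' theorem
$$\int_M[C]^2[\omega]^{n-2}=-\int_Ce(\cF)\,\omega^{n-2}=-\frac1{2\pi}\int_CK\,dA\wedge\omega^{n-2}\geq0 .$$
\end{proof}

\section{The case of abelian varieties of Weil type}\label{secweil}

Let $n=2m\geq4$, and let $Q$ be the diagonal matrix with $m$ entries $+1$ and $m$ entries $-1$. On $\RR^{2n}/\ZZ^{2n}$, with coordinates $(x,y)$, write
$$\omega_R:=\sum_{a,b}R_{ab}\,dx_a\wedge dy_b$$
for a complex symmetric matrix $R$, and put $\kappa:=\omega_Q$. Let
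$$\cP:=\{g^Tg:\ g\in SO_0(m,m)\}.$$
This is a connected real analytic manifold of positive definite matrices $P$ with $PQP=Q$. For $P\in\cP$ let $T_P$ be the torus with symplectic form $\omega_P$ and $B=0$. It contains the Lagrangian subtori $\{y=sx\}$, $s\in\ZZ$. Their classes $\pm\bigwedge_a(dy_a-s\,dx_a)$ span a subspace $\mathcal L\subset H^n(T_P,\QQ)$ of dimension $n+1$.

Let $A_P:=\CC^n/(\ZZ^n+iP\ZZ^n)$, with coordinates $z=u+iPx$ and principal polarization $\theta=\sum du_a\wedge dx_a$. T-duality along the $u$-directions is the isometry fixing $\partial_x$ and $dx$, with $du\mapsto-\partial_y$ and $\partial_u\mapsto-dy$. It takes the annihilator of $\bigwedge_a(du+R\,dx)_a$ to the graph of $\omega_R$. So
\begin{equation}\label{FM}
\mu\Big(\bigwedge_a(du+R\,dx)_a\Big)\in\CC^*\cdot e^{-\omega_R}.
\end{equation}
Taking $R=iP$ we see that $T_P$ is a mirror of $A_P$.

The map $\phi(u,x)=(-Qx,Qu)$ reads $z\mapsto iPQz$. So it is an automorphism of $A_P$. It preserves $\theta$ and squares to $-1$. For $P=g^Tg$ we have $PQ=g^TQ(g^T)^{-1}$, so $\phi$ acts on $\CC^n$ with the eigenvalues $\pm i$, each $m$ times. Thus $A_P$ is of Weil type for $\QQ(i)$. Its Hermitian form has matrix $Q$ in the basis $\partial_{u_a}$, hence discriminant $(-1)^m$.

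The entries of $\zeta:=du+iQ\,dx$ span the $i$-eigenspace of $\phi^*$. The \emph{Weil classes} are the rational classes in the span of $\bigwedge_a\zeta_a$ and $\bigwedge_a\bar\zeta_a$. They are Hodge classes \cite{We}, and by \eqref{FM} they are mirror to the span of
$$\cos\kappa=1-\tfrac12\kappa^2+\cdots,\qquad \sin\kappa=\kappa-\tfrac16\kappa^3+\cdots .$$
They are known to be algebraic on fourfolds of discriminant $1$ \cite{Ma1}, and on sixfolds for $\QQ(i)$ of discriminant $-1$ \cite{Ko}; see also \cite{Ma2}. This covers $A_P$ for $n=4$ and $n=6$.

Below, ``very general'' means outside a countable union of proper real analytic subsets.

\begin{thm}[Weil classes are not charges]\label{weil}
Let $T=T_{P_1}\times\dots\times T_{P_r}$, where the $P_j$ have even sizes $n_j\geq 4$ and $(P_1,\dots,P_r)$ is very general. Then
\begin{itemize}
\item[a)] $\Hdg(T)=\bigotimes_j(\mathcal L_j\oplus\QQ\cos\kappa_j\oplus\QQ\sin\kappa_j)$;
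\item[b)] $T$ has no space-filling brane, so $\prod_j\cos\kappa_j\notin\Br(T)$;
\item[c)] every embedded brane of codimension two has $[C]=0$, and $\Bre(T)$ has codimension at least $r+1$ in $\Hdg(T)$;
\item[d)] if $r=1$ then $\Bre(T)=\mathcal L$.
\end{itemize}
If all $n_j\in\{4,6\}$, then all classes in $\Hdg(T)$ are mirror to algebraic classes.
\end{thm}

\begin{proof}
\textbf{a)} On one factor the complex structure acts by $I^*du=-P\,dx$ and $I^*dx=P^{-1}du$. With $\eta:=PQ=QP^{-1}$ and $\zeta':=Q\bar\zeta$ this gives
$$I^*\zeta=i\eta\,\zeta,\qquad I^*\zeta'=-i\eta^T\zeta' .$$
So $H^1(A_P,\CC)=U\oplus U^*$, where $U$ is the standard representation of $\mathfrak{sl}_{n_j}(\CC)$ and $I^*$ acts as the element $i\eta^T$. A rational class is a Hodge class if and only if it is killed by the derivation extending $I^*$.

For a given rational class on $\prod_jA_{P_j}$ this is a real analytic condition on $(P_j)$. So a class which is Hodge at a very general point is Hodge at every point. Varying one $P_j$ at a time, we see that it is killed by all differences $\eta^T-\eta'^T$ in each factor. The matrices $\eta^T$ form the conjugacy class of $Q$ under $SO_0(m_j,m_j)$. They lie in the space of traceless $Q$-self-adjoint matrices, which is an irreducible representation of this group. So their differences span that space, which generates $\mathfrak{sl}_{n_j}$ as a Lie algebra.

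Hence the Hodge classes are invariant under $\bigoplus_j\mathfrak{sl}_{n_j}$. By Schur's lemma $\bigwedge^aU\otimes\bigwedge^bU^*$ contains one invariant line if $a=b$ or $\{a,b\}=\{0,n_j\}$, and no invariants otherwise. So $\dim\Hdg(T)\leq\prod_j(n_j+3)$. The right-hand side of a) consists of Hodge classes and has this dimension.

\textbf{b)} Let $n=\sum n_j$, and let $\omega$ be the symplectic form of $T$. Write $P_j=g_j^Tg_j$, and use the linear coordinates $x'=g_jx$, $y'=g_jy$ on each factor. With $e_a:=dx'_a\wedge dy'_a$ we have $\omega=\sum_{a=1}^ne_a$, while each $\kappa_j$ is a sum of terms $\pm e_a$ with equally many signs of either kind. By a), the component of degree two of a Hodge class is a combination of the $\kappa_j$. So it has the form
\begin{equation}\label{two}
\sum_a\lambda_ae_a,\qquad \lambda_a\in\RR,\quad\sum_a\lambda_a=0 .
\end{equation}
For a space-filling brane this applies to the class $F_0$ of Lemma \ref{charge}. Then $F_0+i\omega=\sum(\lambda_a+i)e_a$ is non-degenerate, contradicting $(F_0+i\omega)^{n/2+1}=0$.

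\textbf{c)} For a brane of codimension two, $[C]$ has the form \eqref{two}. Therefore
$$\int_T[C]^2[\omega]^{n-2}=(n-2)!\sum_{a\neq b}\lambda_a\lambda_b\int_Te_1\cdots e_n=-(n-2)!\sum_a\lambda_a^2\int_Te_1\cdots e_n .$$
If the brane is embedded, Prop.~\ref{adj} forces all $\lambda_a$ to vanish. By \eqref{nil} every brane has even codimension. So all classes in $\Bre(T)$ vanish in degrees $\leq2$. On the other hand the projection of $\Hdg(T)$ to these degrees is spanned by $1,\kappa_1,\dots,\kappa_r$.

\textbf{d)} For $r=1$ the Hodge classes vanishing in degrees $\leq2$ are those in $\mathcal L$, which is spanned by embedded Lagrangian tori.

Finally $\mathcal L_j$ is spanned by pure Hodge classes, so it is mirror to a subspace of $D(A_{P_j})$ by the proof of Lemma \ref{linear}. The last claim follows from a) and the algebraicity of the Weil classes.
\end{proof}

\begin{remark}
Every even $n\geq4$ is a sum of $4$'s and $6$'s. So in every real dimension $4k\geq8$ there is a flat symplectic torus, without $B$-field, on which the mirror of an algebraic cycle is not a combination of charges.
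\end{remark}

\begin{remark}
Since $(\omega_P^{-1}\kappa)^2=1$, the forms $F=\pm i\kappa$ solve the equation $(\omega_P^{-1}F)^2=-1$ for a space-filling brane. The missing classes are thus the real and imaginary parts of the ``charge'' $e^{i\kappa}$ of a solution with imaginary curvature. We do not know whether $\sin\kappa$ is a combination of charges of immersed branes.
\end{remark}

\section{The case of K3 surfaces}\label{seck3}

Let $S\subset\CC P^3$ be a smooth quartic, with Fubini--Study form $\omega_S$ in the hyperplane class $h$. Let $p$ be the class of a point, so that $h^2=4p$. Let $N:=h^\perp\subset H^2(S,\QQ)$, which has dimension $21$. Fix $t>0$ with $t^2\notin\QQ$, put $t':=1/(2t)$, and let
$$M:=(S\times S,\ t\,\omega_S\oplus t'\omega_S),\qquad B=0 .$$

We recall the mirror of $(S,t\omega_S)$ from \cite{Do,Hu}. Give $H^*(S,\ZZ)$ the Mukai form $(a,v,c)^2=v^2-2ac$, and the Hodge structure of weight two whose $(2,0)$-part is spanned by $e^{ith}=(1,ith,-2t^2)$. Choose a hyperbolic plane $U$ in $N\cap H^2(S,\ZZ)$. Then $U^\perp$ is a K3 lattice, and by the surjectivity of the period map it is the second cohomology of a K3 surface $X$. This surface is projective, since $N\cap U^\perp$ has signature $(1,18)$. The mirror map is a Hodge isometry $\mu\colon H^*(X,\ZZ)\to H^*(S,\ZZ)$ taking $H^0\oplus H^4$ to $U$.

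The isometry $\iota(a,v,c):=(-c,v,-a)$ fixes $U$ and satisfies $\iota(e^{ith})=2t^2e^{it'h}$. So $X$ is also the mirror of $(S,t'\omega_S)$, with mirror map $\iota\mu$. Hence $M$ is mirror to $X\times X$ by means of $\mu\otimes\iota\mu$.

\begin{thm}[A simply connected example]\label{k3}
Let $q:=1\otimes1+\frac14h\otimes h+p\otimes p$. Then
$$\Hdg(M)=(N\otimes N)\oplus\QQ q,\qquad \Br(M)=\Bre(M)=N\otimes N .$$
The class of the diagonal of $X\times X$ is mirror to $q$ modulo $N\otimes N$. In particular its mirror is not a combination of charges of branes.
\end{thm}

\begin{proof}
Let $R$ be the span of $r_0=1$, $r_1=h$, $r_2=p$, so that $H^*(S,\QQ)=N\oplus R$. Multiplication by $e^{ith}$ is the identity on $N$, and
$$e^{ith}r_0=r_0+itr_1-2t^2r_2,\qquad e^{ith}r_1=r_1+4itr_2,\qquad e^{ith}r_2=r_2 .$$
So we can treat the four summands of $(N\oplus R)^{\otimes2}$ separately. A class is Hodge if its product with $e^{ith}\otimes e^{it'h}$ vanishes in degrees $6$ and $8$. This holds on all of $N\otimes N$. On $R\otimes N$ it says that $-2t^2v_0+4itv_1+v_2=0$ for the class $\sum r_a\otimes v_a$. Since $t^2\notin\QQ$ this forces all $v_a=0$. The same applies to $N\otimes R$.

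Now take $\sum c_{ab}\,r_a\otimes r_b$. Using $2tt'=1$, the coefficient of $r_2\otimes r_1$ in the product is
$$(c_{21}-2c_{10}-2t^2c_{01})+it'\big(c_{20}+2t^2(4c_{11}-c_{00})\big).$$
It vanishes if and only if $c_{01}=c_{20}=0$, $c_{21}=2c_{10}$ and $c_{00}=4c_{11}$. The coefficient of $r_1\otimes r_2$ gives the transposed conditions. So $c_{ab}=0$ for $a\neq b$. The coefficient of $r_2\otimes r_2$ is then $c_{00}-8c_{11}+c_{22}$, whence $c_{22}=c_{00}$. This determines $\Hdg(M)$.

Hodge classes vanish in degree two. So the charge of a space-filling brane would be a non-zero multiple of $1$, by Lemma \ref{charge}. Since $1$ is not a Hodge class there is no such brane, and $\Br(M)\subset N\otimes N$. Conversely $N$ is spanned by the vanishing cycles of a Lefschetz pencil of quartics, which are Lagrangian spheres. Their products show that $N\otimes N\subset\Bre(M)$.

The tensor inverse to the Mukai form of $X$ is $[\Delta]-2(1\otimes p+p\otimes1)$, where $\Delta$ is the diagonal. The map $\mu\otimes\mu$ takes it to the corresponding tensor for $S$, which is $-1\otimes p-p\otimes1+\frac14h\otimes h$ modulo $N\otimes N$. Applying $1\otimes\iota$ gives $q$. The class $1\otimes p+p\otimes 1$ of $X\times X$ is mapped into $U\otimes U\subset N\otimes N$, so $[\Delta]$ is mapped to $q$ modulo $N\otimes N$.
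\end{proof}

\section{On categories of branes}\label{seccat}

The following statement depends neither on a definition of the morphisms between branes nor on the choice of a mirror map.

\begin{cor}\label{cat}
Let $(Y,\check Y)$ be the mirror pair $(M,X\times X)$ of Section \ref{seck3}, or the pair $(T_P,A_P)$ with $n=4$ and $P$ very general. Let $\mathcal A$ be a $\CC$-linear triangulated category generated under shifts and cones by a set of objects. Assume that each generator is assigned a class in $\Br(Y)$ in the first case, and in $\Bre(Y)$ in the second. Assume further that the Euler form of two generators is the value of a fixed bilinear form on their classes. Then $\mathcal A$ is not equivalent to $D^b(\check Y)$.
\end{cor}
\begin{proof}
The generators span $K_0(\mathcal A)$. So by Theorems \ref{k3} and \ref{weil} the Euler form of $\mathcal A$ has rank at most $441$ in the first case and at most $5$ in the second.

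By Riemann--Roch the Euler form of $D^b(\check Y)$ is, up to sign, the Mukai pairing on algebraic classes. On $X\times X$ these include the mirror of $(N\otimes N)\oplus\QQ q$. The pairing is non-degenerate on this space of dimension $442$, because $N$ is non-degenerate and $q$ is orthogonal to $N\otimes N$ with square $3$. On $A_P$ the algebraic classes form the $7$-dimensional space $\Hdg(A_P)$. The pairing is non-degenerate there because the Hodge group is reductive.
\end{proof}

\begin{remark}
The obstructions concern the supports of the branes. In Theorems \ref{main}, \ref{weil} and \ref{k3} we found manifolds on which every class $f_*a$, with $a\in H^*(C,\QQ)$ and $C$ a brane, has rank zero. So the missing classes of non-zero rank are not recovered by putting vector bundles on the branes, or by correcting the charge with characteristic classes.
\end{remark}

\begin{remark}
There is no conflict with the form of homological mirror symmetry in which the Fukaya category is also closed under direct summands, as in \cite{AS}, since passing to summands can enlarge the Grothendieck group. Cor.~\ref{cat} shows that adding coisotropic branes cannot replace this closure.
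\end{remark}

\end{document}
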